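\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\chio}{\chi_o}
\newcommand{\GG}{\vec{\mathcal{G}}}
\newcommand{\MM}{\vec{\mathcal{M}}}
\newcommand{\CC}{\vec{\mathcal{C}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\title{A short proof of the Gunderson--Nir bounds on the\\ oriented chromatic number of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gunderson and Nir bounded the oriented chromatic number of the randomly oriented graphs $\GG(n,p=d/n)$ and $\GG(n,d)$ in terms of the orders of doubly regular tournaments, placing it between $2^{d/2}$ and $O(e^{d/2})$. We give a short proof of their theorems, with a slightly smaller additive constant, that treats both models at once. Moments are estimated only up to subexponential factors, and the optimization theorem of Achlioptas and Naor is replaced by an induction on the number of colours. In a separate final section, we sharpen one inequality in the proof to show that the true order of growth is $2^{d/2}$.
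\end{abstract}

{\small KEYWORDS: random graph, oriented colouring, second moment method}

\section{Introduction}

An oriented graph $\vec G$ is a simple graph in which each edge has been given a direction. Its \emph{oriented chromatic number} $\chio(\vec G)$ is the least order of a tournament, or equivalently of an oriented graph, to which $\vec G$ has a homomorphism. The parameter goes back to Courcelle~\cite{Co94} and has mostly been studied on sparse graphs. Kostochka, Sopena and Zhu~\cite{KSZ97} bounded it by $2d^22^d$ when the maximum degree is $d$, and showed by counting that some orientations need about $2^{d/2}$ colours. Borodin et al.~\cite{BKNRS99} gave bounds in terms of the maximum average degree; see Clow~\cite{Cl26} for recent work in that direction.

Let $\GG(n,p)$ and $\GG(n,d)$ be the binomial random graph and the uniformly random $d$-regular graph, with edges directed by independent fair coins. The ordinary chromatic number of the underlying graphs was located using the second moment method by Achlioptas and Naor~\cite{AN05} for $p=d/n$, and by Achlioptas and Moore~\cite{AM04} in the regular case. Gunderson and Nir~\cite{GN22} carried this method over to oriented colourings. Their proof extends the optimization theorem of~\cite{AN05} and then estimates the second moment to within a constant factor. This takes a separate Laplace summation for each model, together with Hessian and lattice determinant calculations.

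\textbf{Our contribution.} We prove the theorems of Gunderson and Nir without these tools. A tournament of order $k\ge3$ is \emph{doubly regular} if all out-degrees equal $\frac{k-1}{2}$ and any two vertices have exactly $\frac{k-3}{4}$ common out-neighbours. Put $u_1=0$ and
\[
u_k=\frac{2\log k}{\log k-\log\frac{k-1}{2}}\quad(k\ge2),\qquad
\ell_k=\frac{2(k-1)^3}{k(k+1)(k-2)}\log(k-1)\quad(k\ge3).
\]
The next three statements are Theorems 1.1 and 1.2 and Corollary 1.3 of~\cite{GN22}, with the constants $11$ and $15$ found there lowered to $7$ and $13$.

\begin{theorem}\label{thm:gnp}
Let $k_1\ge2$ be an integer and let $k_2$ be the order of a doubly regular tournament. If $d$ is a real number with $u_{k_1-1}<d\le\ell_{k_2}$, then a.a.s.\ $\chio(\GG(n,p=\frac dn))\in[k_1,2k_2+7]$.
\end{theorem}

\begin{theorem}\label{thm:gnd}
Under the same hypotheses, if $d\ge2$ is an integer, then a.a.s.\ $\chio(\GG(n,d))\in[k_1,2k_2+7]$.
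\end{theorem}

\begin{corollary}\label{cor:main}
In $\GG(n,p=\frac dn)$ with $d>0$, and in $\GG(n,d)$ with $d\ge2$, the oriented chromatic number a.a.s.\ lies in $(2^{d/2},\,4e^{d/2}+4d+13]$.
\end{corollary}

The value $\ell_k$ comes from an inequality for the entropy $H(x)=-\sum_i x_i\log x_i$ of a single probability vector. Put
\[
c_2=\frac12,\qquad c_k=\frac{(k-1)\log(k-1)}{k(k-2)}\quad(k\ge3).
\]

\begin{proposition}\label{prop:entropy}
For $k\ge2$, every probability vector $x\in\mathbb R^k$ satisfies
\[
\log k-H(x)\ge c_k\left(k\|x\|_2^2-1\right).
\]
\end{proposition}

The inequality itself is known. It follows from the analysis in~\cite{AN05}, and it corresponds to the critical temperature of the mean-field Potts model~\cite{EW90}. The argument in~\cite{AN05} uses Lagrange multipliers and derivatives up to order six. We deduce it in a few lines from a two-point inequality of Hoeffding~\cite{Ho63}, which we also prove.

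\textbf{Outline of the argument.} Fix $d>0$. A word $w\in[n]^{2m}$ describes the directed multigraph on $[n]$ with arcs $w_1\to w_2$, $w_3\to w_4,\ \dots,\ w_{2m-1}\to w_{2m}$. We use two distributions on words.
\begin{itemize}
\item In $\MM(n,m)$, we have $m=dn/2+o(n)$ and $w$ is uniform on $[n]^{2m}$.
\item In $\CC(n,d)$, we have $m=dn/2$ and $w$ is uniform among the words containing each letter exactly $d$ times. This is the configuration model~\cite{Bo80} with its edges randomly ordered and directed.
\end{itemize}
In Sections~\ref{sec:lb}--\ref{sec:repair}, $\vec G_w$ is the multigraph drawn from either distribution, and every statement applies to both.

Section~\ref{sec:entropy} contains the proof of Proposition~\ref{prop:entropy}, and Section~\ref{sec:tour} turns it into an inequality for a doubly regular tournament $T$ of order $k$. In Section~\ref{sec:lb} we observe that the colours of the letters of $w$ may be treated as independent at polynomial cost, which gives the lower bounds. In Section~\ref{sec:ub} a rough second moment estimate and Azuma's inequality give a colouring by $T$ that fails on only $o(n)$ arcs. Section~\ref{sec:repair} repairs that colouring using $2k+7$ colours, and Section~\ref{sec:main} passes to simple graphs. Section~\ref{sec:further}, which the proofs above do not use, improves the upper bound to $O(2^{d/2})$.

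We take from~\cite{GN22} the choice of $T$, the restriction to equitable colourings, the spectral bound, and the doubling of colours in the repair step. That step descends from work of Shamir and Spencer~\cite{SS87} and {\L}uczak~\cite{Lu91}. Using concentration to amplify a very weak second moment bound is an idea of Frieze~\cite{Fr90}. Beyond standard facts such as Stirling's formula and Azuma's inequality, the proofs of Theorems~\ref{thm:gnp} and~\ref{thm:gnd} quote only the probability that the configuration model is simple.

\textbf{Notation and conventions.} An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$, with $dn$ even in the regular models. Logarithms are natural and $0\log0=0$. Before Section~\ref{sec:further}, implicit constants may depend on $d$ and on the number of colours. We write $I$ and $J$ for the $k\times k$ identity and all-ones matrices. Inner products, norms $\|\cdot\|_q$ and entropies of matrices are taken entrywise. For a digraph $D$ and a probability vector $a$ on its vertices, and for an integer $k\ge1$, let
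\[
\LL_D(a)=\sum_{u\to v\text{ in }D}a_ua_v,\qquad r_k=\frac{k-1}{2k}.
\]
We use Stirling's formula in the following form: over a fixed alphabet, if $ja$ is an integer vector, then the number of words of length $j$ with letter frequencies $a$ is $e^{jH(a)+O(\log j)}$, uniformly in $a$.

\section{Optimization Over Probability Vectors}\label{sec:entropy}

\begin{lemma}[{see \cite[Theorem 1]{Ho63}}]\label{lem:twopoint}
For $k\ge2$ and $q\in[0,1]$,
\[
q\log(kq)+(1-q)\log\frac{k(1-q)}{k-1}\ \ge\ c_k\frac{(kq-1)^2}{k-1}.
\]
\end{lemma}

\begin{proof}
Let $\mu=1/k$ and $\varphi(q)=q\log q+(1-q)\log(1-q)$, so that the left side is $\varphi(q)-\varphi(\mu)-\varphi'(\mu)(q-\mu)$. Expanding about $\frac12$ gives $\varphi(q)=F((q-\frac12)^2)$, where
\[
F(z)=-\log2+\sum_{j\ge1}\frac{(4z)^j}{2j(2j-1)}
\]
is convex on $[0,\frac14]$. Let $g=F'((\mu-\frac12)^2)$. Then $g\cdot(2\mu-1)=\varphi'(\mu)=-\log(k-1)$, so $g=c_kk^2/(k-1)$ for $k\ge3$. This formula also holds for $k=2$, as $F'(0)=2$. Since $F$ lies above its tangent lines, the left side is at least
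\[
g\left[(q-\tfrac12)^2-(\mu-\tfrac12)^2-(2\mu-1)(q-\mu)\right]=g\,(q-\mu)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
The sequence $c_k$ is decreasing, because $c_k=t/(2\sinh t)$ with $t=\log(k-1)$, interpreted as a limit when $k=2$. We use induction on $k$, the case $k=2$ being Lemma~\ref{lem:twopoint}. For $k\ge3$, put a largest entry $q$ first and write $x=(q,(1-q)y)$, where $y\in\mathbb R^{k-1}$ is a probability vector. Then
\begin{align*}
\log k-H(x)&=\left[q\log(kq)+(1-q)\log\frac{k(1-q)}{k-1}\right]+(1-q)\bigl(\log(k-1)-H(y)\bigr),\\
k\|x\|_2^2-1&=\frac{(kq-1)^2}{k-1}+\frac{k(1-q)}{k-1}\cdot(1-q)\bigl((k-1)\|y\|_2^2-1\bigr).
\end{align*}
Each of the two terms in the first line is at least $c_k$ times the corresponding term in the second. For the first terms this is Lemma~\ref{lem:twopoint}. For the second terms it follows from the induction hypothesis, since $c_{k-1}\ge c_k$ and since $q\ge1/k$ gives $\frac{k(1-q)}{k-1}\le1$.
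\end{proof}

\section{An Inequality for Doubly Regular Tournaments}\label{sec:tour}

Let $T$ be a doubly regular tournament on $[k]$. Let $T^{\otimes2}$ be the digraph on $[k]^2$ in which $(i,j)\to(i',j')$ when $i\to i'$ and $j\to j'$ in $T$. For a doubly stochastic $k\times k$ matrix $P$ with rows $P_1,\dots,P_k$, set
\[
R(P)=\frac{\LL_{T^{\otimes2}}(P/k)}{r_k^2},\qquad
\Delta(P)=2\log k-H(P/k)=\frac1k\sum_{i=1}^k\bigl(\log k-H(P_i)\bigr).
\]

\begin{proposition}\label{prop:key}
If $0<d\le\ell_k$, then
\begin{equation}\label{eq:key}
R(P)^{d/2}\le e^{\Delta(P)}\quad\text{for every doubly stochastic }P.
\end{equation}
\end{proposition}

\begin{proof}
The $0/1$ adjacency matrix $A$ of $T$ satisfies $AJ=JA=\frac{k-1}{2}J$ and $AA\tr=\frac{k+1}{4}I+\frac{k-3}{4}J$. Hence the $\pm1$ matrix $N=2A-J$ satisfies $NN\tr=(k+1)I-J$, and its operator norm is at most $\sqrt{k+1}$.

Let $B=P-J/k$, so that $JB=BJ=0$. Then $APA\tr=\frac{(k-1)^2}{4k}J+ABA\tr$, and the entries of $ABA\tr=\frac14NBN\tr$ sum to zero. As $\LL_{T^{\otimes2}}(P/k)=k^{-2}\langle P,APA\tr\rangle$, we get
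\begin{equation}\label{eq:R}
R(P)=1+\frac{\langle B,NBN\tr\rangle}{(k-1)^2}\le\exp\left(\frac{k+1}{(k-1)^2}\|B\|_2^2\right).
\end{equation}
Applying Proposition~\ref{prop:entropy} to each row gives $\Delta(P)\ge c_k(\|P\|_2^2-1)=c_k\|B\|_2^2$. Finally, $d\le\ell_k$ says exactly that $\frac d2\cdot\frac{k+1}{(k-1)^2}\le c_k$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

A map $\sigma:[n]\to\Omega$ turns $w$ into a word of colours $\sigma(w)\in\Omega^{2m}$. Call a word \emph{feasible} if $\sigma(w)$ equals it with positive probability. The next lemma, an instance of the method of types~\cite[Chapter 11]{CT06}, lets us handle the two models together.

\begin{lemma}\label{lem:types}
Let $\Omega$ be a fixed finite set, let $\sigma:[n]\to\Omega$, and put $a_i=|\sigma^{-1}(i)|/n$. Uniformly in $\sigma$ and in feasible words $x$,
\begin{equation}\label{eq:types}
\pr[\sigma(w)=x]=e^{O(\log n)}\prod_{t=1}^{2m}a_{x_t}.
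\end{equation}
Consequently, for any digraph $D$ on $\Omega$ and any $h\le m$, the probability that $\sigma$ maps the first $h$ arcs of $\vec G_w$ to arcs of $D$ is at most $n^{O(1)}\LL_D(a)^h$.
\end{lemma}

\begin{proof}
In $\MM(n,m)$ the probability equals the product. In $\CC(n,d)$ the word $\sigma(w)$ is uniform among the $e^{2mH(a)+O(\log n)}$ words with letter frequencies $a$, and for each of these the product is $e^{-2mH(a)}$. This proves~\eqref{eq:types}. Summing the product over all words, feasible or not, whose first $h$ pairs are arcs of $D$ gives $\LL_D(a)^h$.
\end{proof}

\begin{proposition}\label{prop:lb}
If $k\ge1$ and $d>u_k$, then a.a.s.\ $\vec G_w$ has no homomorphism to a tournament of order $k$.
\end{proposition}

\begin{proof}
Every tournament $D$ on $[k]$ has $\LL_D(a)=\frac12(1-\|a\|_2^2)\le r_k$. By Lemma~\ref{lem:types} and a union bound over tournaments and maps, a homomorphism exists with probability at most $2^{\binom k2}k^nn^{O(1)}r_k^m$. This tends to zero, since $d>u_k$ is equivalent to $kr_k^{d/2}<1$.
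\end{proof}

\section{Upper Bounds}\label{sec:ub}

In this section $T$ is a doubly regular tournament on $[k]$ for which~\eqref{eq:key} holds. An arc of $\vec G_w$ is \emph{bad} for $\sigma:[n]\to[k]$ if its image is not an arc of $T$. We call $\sigma$ \emph{equitable} if each colour is used $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ times.

To avoid divisibility conditions we ignore a few arcs. Let $h$ be the largest multiple of $\binom k2$ with $h\le m-dk$, so that $m-h=O(1)$. Let $Y$ count the equitable maps for which none of the first $h$ arcs is bad.

\begin{lemma}\label{lem:moments}
$\pr[Y>0]\ge e^{-o(n)}$.
\end{lemma}

\begin{proof}
\emph{First moment.} Fix one of the $k^ne^{-o(n)}$ equitable maps. There are $\binom k2^he^{-o(n)}$ words of length $2h$ that list each arc of $T$ exactly $h/\binom k2$ times, in some order. Each of them extends to a feasible word. This is clear in $\MM(n,m)$, and in $\CC(n,d)$ it holds because every colour has been used $2h/k\le d\lfloor n/k\rfloor$ times. Since $a_i=1/k+O(1/n)$, each extension has probability $k^{-2h}e^{o(n)}$ by~\eqref{eq:types}. As $\binom k2/k^2=r_k$, we obtain
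\[
\ex Y\ge\bigl(kr_k^{d/2}\bigr)^ne^{-o(n)}.
\]

\emph{Second moment.} View a pair of equitable maps as one map $[n]\to[k]^2$, with frequencies $a=(a_{ij})$. Both members are counted by $Y$ exactly when this map sends the first $h$ arcs to arcs of $T^{\otimes2}$. There are $n^{O(1)}$ possible $a$, each arising from $e^{nH(a)+O(\log n)}$ pairs. By Lemma~\ref{lem:types},
\[
\ex Y^2\le n^{O(1)}\Bigl(\max_a\ e^{H(a)}\LL_{T^{\otimes2}}(a)^{h/n}\Bigr)^n.
\]
As $n\to\infty$ we have $h/n\to d/2$, and every limit point of the maximizing matrices is $P/k$ for some doubly stochastic $P$. At such a point, \eqref{eq:key} gives
\[
e^{H(P/k)}\LL_{T^{\otimes2}}(P/k)^{d/2}=k^2r_k^d\,e^{-\Delta(P)}R(P)^{d/2}\le k^2r_k^d.
\]
By compactness and continuity, $\ex Y^2\le(k^2r_k^d)^ne^{o(n)}$. The lemma follows from $\pr[Y>0]\ge(\ex Y)^2/\ex Y^2$.
\end{proof}

\begin{proposition}\label{prop:ub}
For every $\varepsilon>0$, a.a.s.\ some map $[n]\to[k]$ has at most $\varepsilon n$ bad arcs.
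\end{proposition}

\begin{proof}
Let $X$ be the least number of bad arcs over all maps. Changing one letter of $w$ changes $X$ by at most $1$. Reveal the letters in order. Given the letters so far and two possible values $u,v$ of the next one, the two conditional distributions of $w$ can be coupled to differ in at most two positions. In $\MM(n,m)$, replace this $u$ by $v$; in $\CC(n,d)$, swap it with a uniformly chosen later occurrence of $v$. The Doob martingale of $X$ therefore has $2m$ increments of size at most $2$, and Azuma's inequality gives
\[
\pr[X\le\ex X-t]\le e^{-t^2/(16m)}\qquad(t\ge0).
\]
By Lemma~\ref{lem:moments}, $X\le m-h=O(1)$ with probability at least $e^{-o(n)}$. Hence $\ex X=o(n)$, and Markov's inequality finishes the proof.
\end{proof}

\section{Repairing an Almost Proper Colouring}\label{sec:repair}

Call a non-empty vertex set $W$ \emph{dense} if it spans at least $\frac65|W|$ arcs.

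\begin{lemma}\label{lem:sparse}
There is $\delta=\delta(d)>0$ such that a.a.s.\ $\vec G_w$ has no dense set of size at most $\delta n$.
\end{lemma}

\begin{proof}
Let $C=e(ed)^{6/5}$, and choose $\delta$ with $ed\delta\le1$ and $C\delta^{1/5}\le\frac12$. Let $1\le s\le\delta n$ and $t=\lceil6s/5\rceil$. In both models, $2t$ given positions of $w$ all hold letters from a given $s$-set with probability at most $(s/n)^{2t}$. As $m\le dn$ for large $n$, a dense $s$-set exists with probability at most
\[
\binom ns\binom mt\Bigl(\frac sn\Bigr)^{2t}\le\Bigl(\frac{en}{s}\Bigr)^s\Bigl(\frac{eds}{n}\Bigr)^t\le\Bigl(C\,(s/n)^{1/5}\Bigr)^s.
\]
This is at most $2^{-s}$ and tends to zero for each fixed $s$, so the sum over $s\le\delta n$ is $o(1)$.
\end{proof}

The remaining step is deterministic. It uses a circulant tournament to colour along paths of vertices of degree two, a device familiar from work on planar graphs of large girth~\cite{NRS97}.

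\begin{lemma}\label{lem:repair}
Let $S$ be a set of $s$ vertices in an oriented graph $\vec G$ that has no dense set of size at most $3s$. If $\chio(\vec G-S)\le k$, then $\chio(\vec G)\le2k+7$.
\end{lemma}

\begin{proof}
We may assume $s\ge1$. Start with $U=S$ and, for as long as possible, add to $U$ a vertex with at least two neighbours in $U$. After $2s$ additions we would have $3s$ vertices spanning at least $4s$ arcs, a dense set. So the process stops with $|U|<3s$, and then every vertex outside $U$ has at most one neighbour in $U$.

Let $Z$ be the tournament on $\mathbb Z_7$ with $i\to j$ when $j-i\in\{1,2,3\}$. We show by induction on $|W|$ that $\vec G[W]$ has a homomorphism to $Z$ for every $W\subseteq U$. If $W\neq\emptyset$, then $\vec G[W]$ has a vertex of degree at most one or two adjacent vertices of degree two. Otherwise, if it has $f$ arcs and $b$ vertices of degree two, then $2f\ge3|W|-b$ and $f\ge2b$, so $5f\ge6|W|$ and $W$ is dense. Remove this vertex or pair and colour the rest by induction. A vertex of degree at most one can clearly be put back. A pair $u,v$ lies on a walk $x,u,v,y$ whose ends, possibly equal, are already coloured. On each of the three edges, the permitted colour differences are three consecutive residues. Their sums cover $\mathbb Z_7$, so the colouring extends to $u$ and $v$.

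Now let $\sigma$ be a homomorphism from $\vec G-U$ to a tournament $T$ of order $k$. Colour $U$ by $Z$. Give $v\notin U$ the colour $(\sigma(v),+)$ if $v$ sends an arc to $U$, and $(\sigma(v),-)$ otherwise. Arcs outside $U$ follow $T$ in the first coordinate. Since no outside vertex has two neighbours in $U$, every arc between $U$ and a $+$ vertex enters $U$, and every arc between $U$ and a $-$ vertex leaves $U$. This is a homomorphism to an oriented graph of order $2k+7$.
\end{proof}

\section{Proofs of Main Theorems}\label{sec:main}

\begin{proof}[Proof of Theorems~\ref{thm:gnp} and~\ref{thm:gnd}]
Let $\mathcal E$ be the event that the multigraph underlying $\vec G_w$ is simple. In $\MM(n,m)$,
\[
\pr[\mathcal E]=\prod_{j=0}^{m-1}\Bigl(1-\frac{n+2j}{n^2}\Bigr)\to e^{-d/2-d^2/4},
\]
and in $\CC(n,d)$ we have $\pr[\mathcal E]\to e^{(1-d^2)/4}$ by~\cite{Bo80}. Both limits are positive, so the a.a.s.\ statements above remain true conditioned on $\mathcal E$. We condition on $\mathcal E$ from now on.

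Proposition~\ref{prop:lb} with $k=k_1-1$ gives $\chio(\vec G_w)\ge k_1$ a.a.s. Let $T$ be doubly regular of order $k_2$, and take $\delta$ from Lemma~\ref{lem:sparse}. By Propositions~\ref{prop:key} and~\ref{prop:ub}, a.a.s.\ some map to $T$ has at most $\delta n/3$ bad arcs. Let $S$ be the set of their tails, so that $\chio(\vec G_w-S)\le k_2$ and $3|S|\le\delta n$. Lemmas~\ref{lem:sparse} and~\ref{lem:repair} give $\chio(\vec G_w)\le2k_2+7$ a.a.s.

Every oriented graph on $[n]$ with $m$ arcs is described by exactly $m!$ words. Hence $\CC(n,d)$ conditioned on $\mathcal E$ is $\GG(n,d)$, which proves Theorem~\ref{thm:gnd}. Likewise, $\MM(n,m)$ conditioned on $\mathcal E$ is $\GG(n,p=\frac dn)$ conditioned on having $m$ arcs. Our bounds hold for every sequence $m=dn/2+o(n)$, and therefore uniformly over $|m-dn/2|\le n^{2/3}$. By Chebyshev's inequality the number of arcs is a.a.s.\ in this range, which proves Theorem~\ref{thm:gnp}.
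\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $k=\lfloor2^{d/2}\rfloor$ we have $kr_k^{d/2}<1$, that is, $d>u_k$. This gives the lower bound.

Doubly regular tournaments of order $2^t-1$ exist for all $t\ge2$~\cite{RB72}, so for every $x>1$ there is one with order in $[x,2x+1)$. Let $y=e^{d/2}+d$ and take such an order $k\in[y+1,2y+3)$. Using $(k-1)^2\ge k(k-2)$ and $\log y-d/2\ge1-e^{d/2}/y=d/y$, we find
\[
\ell_k\ge\frac{2(k-1)}{k+1}\log(k-1)\ge\frac{2y}{y+2}\Bigl(\frac d2+\frac dy\Bigr)=d.
\]
The theorems now give the upper bound $2k+7<4y+13$.
\end{proof}

\section{Further Discussion}\label{sec:further}

The hypothesis $d\le\ell_k$ was used only to obtain~\eqref{eq:key}. For large $k$, the spectral bound in~\eqref{eq:R} is wasteful on the large entries of $P$. Treating them separately removes the exponential gap left in~\cite{GN22}.

\begin{theorem}\label{thm:order}
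For every sufficiently large fixed $d$, a.a.s.\ $\chio(\GG(n,p=\frac dn))\in(2^{d/2},\,12\cdot2^{d/2}+9]$. If $d$ is an integer, the same holds for $\GG(n,d)$.
\end{theorem}

\begin{proof}
Take a doubly regular tournament of order $k\in[3\cdot2^{d/2},\,6\cdot2^{d/2}+1)$. By the argument of Section~\ref{sec:main}, it suffices to verify~\eqref{eq:key}. Here asymptotic notation refers to $k\to\infty$ and is uniform in $P$. Let $B$ and $N$ be as in Section~\ref{sec:tour}, and put $L=\log k-1$ and $z=\Delta(P)/L$. Write $B=B'+B''$, where $B'$ agrees with $B$ where $P_{ij}>k^{-1/2}$ and is zero elsewhere. Then $0\le B'_{ij}\le P_{ij}\le1$, so $s=\frac1k\sum_{i,j}(B'_{ij})^{4/3}$ lies in $[0,1]$.

We have $\Delta(P)=k^{-2}\sum_{i,j}\psi(kP_{ij})$, where $\psi(x)=x\log x-x+1$. For large $k$,
\[
\psi(kx)\ge kx(L+\log x)\ge kLx^{4/3}\quad(k^{-1/2}\le x\le1),\qquad
\psi(kx)\ge\frac{(kx-1)^2}{2\sqrt k}\quad(0\le x\le k^{-1/2}).
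\]
The first bound holds because $L+\log x-Lx^{1/3}$ is a concave function of $\log x$ that is non-negative at both ends of the range. The second holds because $\psi(1)=\psi'(1)=0$ and $\psi''\ge k^{-1/2}$ on $(0,\sqrt k]$. Summing gives $Lz\ge Ls+\|B''\|_2^2/(2\sqrt k)$, and so
\[
s\le z,\qquad\|B'\|_2^2\le ks\le kz,\qquad\|B''\|_2^2\le2\sqrt k\,Lz.
\]

The map $M\mapsto NMN\tr$ on complex matrices has norm $1$ from $\ell^1$ to $\ell^\infty$, and norm at most $k+1$ from $\ell^2$ to $\ell^2$. By the Riesz--Thorin theorem~\cite[Theorem 1.1.1]{BL76}, its norm from $\ell^{4/3}$ to $\ell^4$ is at most the geometric mean $\sqrt{k+1}$. H\"older's inequality now gives
\[
\langle B,NBN\tr\rangle\le\sqrt{k+1}\,(ks)^{3/2}+(k+1)\bigl(2\|B'\|_2\|B''\|_2+\|B''\|_2^2\bigr).
\]
By the identity in~\eqref{eq:R}, it follows that $R(P)\le1+s^{3/2}+\varepsilon z$, where $0<\varepsilon=O(k^{-1/5})$.

The function $(2^s-1)/s$ is convex, with value $1$ and slope $2\log2-1<\frac12$ at $s=1$. On $(0,1]$ it is therefore at least $(1+s)/2\ge\sqrt s$. Thus $1+s^{3/2}\le2^s\le2^z$, and
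\[
R(P)\le2^z+\varepsilon z\le e^{z(\log2+\varepsilon)}.
\]
Since $d/2\le\log_2(k/3)$, we have $\frac d2(\log2+\varepsilon)\le\log k-\log3+o(1)\le L$ for large $k$. Hence $R(P)^{d/2}\le e^{Lz}=e^{\Delta(P)}$.
\end{proof}

\end{document}
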